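\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\pa}{\partial}

\begin{document}
\title[Nodal sets and sub-level sets in high dimensions]{Nodal sets and sub-level sets of Laplace eigenfunctions in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which lower bounds in the nodal geometry of Laplace eigenfunctions are independent of the dimension. First, we show that Yau's lower bound is not. For large $n$, the flat torus $\TT^n$ carries eigenfunctions of arbitrarily high energy whose nodal volume is smaller than that of a plane wave of the same energy by a power of $n$. Second, we show that the corresponding bound for sub-level sets does hold with an absolute constant. On any smooth closed manifold, a high energy eigenfunction of mean square one is smaller than $\varepsilon$ in absolute value on at least a fraction $\varepsilon/100$ of the volume, for every $0<\varepsilon\le1$. This is sharp up to the value of the constant.
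\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a smooth closed connected Riemannian manifold of dimension $n$, and let $\varphi_\lambda$ be a real eigenfunction,
\[
-\Delta\varphi_\lambda=\lambda\varphi_\lambda,\qquad \lambda>0.
\]
Georgiev and Mukherjee \cite{GM}, following Steinerberger \cite{St}, use heat flow to study how $\varphi_\lambda$ behaves near its zeros. The basic identities of that method do not involve the dimension. It is therefore natural to ask whether the size of the zero set, and of the set where $\varphi_\lambda$ is small, obey lower bounds with universal constants. We show that the answer is negative for the first set and positive for the second.

We write $N_{\varphi}$ for the zero set of $\varphi$, $\HH^{n-1}$ for Hausdorff measure, $|S|$ for the volume of $S$, and $\TT^n=(\RR/2\pi\mathbb Z)^n$. The letters $c,C$ stand for positive \emph{absolute} constants, not always the same ones. The constants implicit in $\lesssim$, $\gtrsim$, $\sim$ and $O(\cdot)$ are absolute as well.

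\subsection{How small can a nodal set be?}

The lower bound in Yau's conjecture is the inequality
\begin{equation}\label{eq:yau}
\HH^{n-1}(N_{\varphi_\lambda})\ \ge\ c_M\sqrt\lambda\,|M| .
\end{equation}
It is due to Br\"uning \cite{Br} and Yau on surfaces, and to Donnelly and Fefferman \cite{DF} for analytic metrics. After the polynomial bounds of \cite{CM,SZ,St}, Logunov \cite{L} proved it for all smooth metrics; see \cite{W} for recent sharp local estimates. On surfaces the constant is universal at high energy: Savo \cite{Sa} showed that $c_M=1/11$ is admissible for large $\lambda$.

There is an obvious candidate for the best constant. A plane wave $\cos(\xi\cdot x)$ on $\TT^n$ gives equality in \eqref{eq:yau} with $c_M=1/\pi$, whatever $n$ is. Gaussian random waves give a larger value, which tends to $1/\sqrt{2\pi}$ as $n\to\infty$. Our main result is that plane waves are far from extremal, and that no universal constant exists.

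\begin{theorem}\label{thm:main}
There is $n_0$ such that for every $n\ge n_0$ the flat torus $\TT^n$ has a sequence of real eigenfunctions $\varphi_\lambda$, with $\lambda\to\infty$, for which
\begin{equation}\label{eq:main}
\HH^{n-1}(N_{\varphi_\lambda})\le n^{-c}\sqrt\lambda\,|\TT^n|
\qquad\text{and}\qquad
|\{\varphi_\lambda\le0\}|\le n^{-c}\,|\TT^n| .
\end{equation}
One can take $c=10^{-4}$.
\end{theorem}

We add some remarks.
\begin{itemize}
\item The closest earlier result that we know is local. Kokarev \cite{Ko} shows, by small perturbations, that in dimension at least three linear functions do not minimize nodal volume among harmonic functions in a ball that vanish at its centre. There the gain is measured inside one ball, whereas \eqref{eq:main} concerns the average over a closed manifold. As for the second inequality, the two signs of a toral eigenfunction were known to be able to occupy unequal volumes \cite{MT}. For each fixed torus the two volumes are comparable \cite{DF}.

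\item Let $p_t(x)$ be the probability that Brownian motion started at $x$ hits $N_{\varphi_\lambda}$ by time $t$. Each nodal domain has first Dirichlet eigenvalue $\lambda$, so $\int_Mp_t\ge(1-e^{-\lambda t})|M|$. The heat flow approach of \cite{St} aims at bounding this heat content by a multiple of $\sqrt t\,\HH^{n-1}(N_{\varphi_\lambda})$. By Theorem \ref{thm:main} with $t=1/\lambda$, the multiple must grow at least like a power of $n$, even on flat tori.

\item Neither $c$ nor $n_0$ has been optimized, and our $n_0$ is enormous. We do not determine the true rate of decay, nor whether $1/\pi$ can be beaten in dimension three.
\end{itemize}

\subsection{A universal bound for sub-level sets}

The Appendix of \cite{GM} singles out lower bounds for the volume of $\{|\varphi_\lambda|<\varepsilon\}$ as a difficult problem. The estimate recorded there goes through tubular neighbourhoods of the nodal set. It loses a power of $\lambda$ and carries an additive error. In view of Theorem \ref{thm:main}, we bypass the size of the nodal set altogether. Let $\|\cdot\|$ be the $L^2$-norm for the volume measure normalized to have mass one.

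\begin{theorem}\label{thm:sub}
Let $\|\varphi_\lambda\|=1$, and let $\Gamma\ge1$ satisfy $\|\nabla^j\varphi_\lambda\|\le\Gamma\lambda^{j/2}$ for $j=2,3$. Then
\begin{equation}\label{eq:sub}
|\{|\varphi_\lambda|<\varepsilon\}|\ \ge\ \frac{\varepsilon}{50\,\Gamma}\,|M|\qquad\text{for all }0<\varepsilon\le1 .
\end{equation}
One can take $\Gamma=1$ if $M$ is flat, and $\Gamma=2$ on any $M$ once $\lambda\ge\lambda_0(M)$.
\end{theorem}

For the function $\sqrt2\cos(\xi\cdot x)$ the left side of \eqref{eq:sub} is at most $\varepsilon|M|/2$, so only the numerical constant can be improved.

\subsection{A few words on the construction}

A set of many small holes can raise the first Dirichlet eigenvalue a great deal while having little surface area. This is the ``crushed ice'' effect \cite{RT}; for the role of capacity in nodal geometry see also \cite{Ch}. We look for an eigenfunction whose negative set consists of such holes. A superposition of randomly placed Green's functions on a sphere of large dimension has the right shape, but it has poles (Section \ref{sec:poles}).

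The main point is to remove the poles without leaving a single eigenspace (Section \ref{sec:remove}). We approximate by a polynomial, and then solve a Cauchy problem in one extra variable. This yields an exact eigenfunction of the Ornstein--Uhlenbeck operator. The error is controlled only in a thin region, but in high dimension that region carries almost all of the Gaussian measure. Finally, we replace Gaussian variables by long sums of cosines (Section \ref{sec:proof}). Section \ref{sec:sub}, on Theorem \ref{thm:sub}, is independent of the rest.

\section{Polynomials, nodal volume and sums of cosines}

We use V.~Markov's bound for the coefficients of a polynomial (see \cite{Ri}): if $p$ is a real polynomial of one variable of degree at most $D$, then
\begin{equation}\label{eq:markov}
|p^{(j)}(0)|\le (D/r)^j\sup_{[-r,r]}|p|\qquad(j\ge0,\ r>0).
\end{equation}
Nodal volume will be measured by counting zeros on short segments, in the spirit of Crofton's formula and of \cite{Ka}.

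\begin{lemma}\label{lem:crofton}
Let $\varphi\not\equiv0$ be a real trigonometric polynomial on $\TT^n$. Let $x\in\TT^n$ and $v\in\{\pm1\}^n$ be independent and uniform, and let $Z$ be the number of $s\in[0,\delta]$ with $\varphi(x+sv)=0$. Then $Z$ is almost surely finite, and
\[
\HH^{n-1}(N_\varphi)\le\sqrt3\,\delta^{-1}\,|\TT^n|\;\EE Z .
\]
\end{lemma}

\begin{proof}
The analytic set $N_\varphi$ is rectifiable and has finite measure. Let $\mathbf n$ be its unit normal. The area formula for the map $(p,s)\mapsto p-sv$ on $N_\varphi\times[0,\delta]$ gives $\int_{\TT^n}Z\,dx=\delta\int_{N_\varphi}|v\cdot\mathbf n|\,d\HH^{n-1}$. Since $\EE(v\cdot\mathbf n)^2=1$ and $\EE(v\cdot\mathbf n)^4\le3$, H\"older's inequality gives $\EE|v\cdot\mathbf n|\ge1/\sqrt3$.
\end{proof}

Let $L=\Delta-Y\cdot\nabla$ be the Ornstein--Uhlenbeck operator on a Euclidean space with coordinates $Y$. The polynomial solutions of $LU=-kU$ are spanned by the products $\prod_a\mathrm{He}_{j_a}(Y_a)$ with $\sum j_a=k$, where $e^{sY-s^2/2}=\sum_j s^j\,\mathrm{He}_j(Y)/j!$.

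For integers $m,K\ge1$ put $n=(m+1)K$, and label the coordinates of $\TT^n$ as $x_{ab}$, with $1\le a\le m+1$ and $1\le b\le K$. Define
\[
u_{ab}=\sqrt{2/K}\,\cos x_{ab},\qquad Y_a(x)=\sum_bu_{ab}.
\]
The map $Y:\TT^n\to\RR^{m+1}$ is $\sqrt2$-Lipschitz. Elementary symmetric functions of many small independent variables are classically approximated by Hermite polynomials (see \cite{DM}). We need a pointwise form of this fact.

\begin{lemma}\label{lem:transfer}
Let $k\ge1$, and let $U$ be a polynomial on $\RR^{m+1}$ with $LU=-kU$. There is a linear combination $\widetilde U$ of products of $k$ distinct functions $\cos x_{ab}$, so that $-\Delta\widetilde U=k\widetilde U$, with the following property. If $0<r\le1$, $mk\le c\,rK^{1/6}$, and
\begin{equation}\label{eq:variance}
\Big|1-\sum_bu_{ab}^2\Big|\le2K^{-1/3}\quad\text{for every }a,
\end{equation}
then
\[
|\widetilde U(x)-U(Y(x))|\lesssim\frac{mk}{rK^{1/6}}\ \sup_{Y(x)+[-r,r]^{m+1}}|U| .
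\]
\end{lemma}

\begin{proof}
In the Hermite expansion of $U$, replace each $\mathrm{He}_j(Y_a)/j!$ by the $j$th elementary symmetric function of $u_{a1},\dots,u_{aK}$. This defines $\widetilde U$. Fix $x$ and put
\[
\Psi_a(s)=e^{s^2/2-sY_a(x)}\prod_b(1+su_{ab}).
\]
Comparing generating functions, we see that $\widetilde U(x)$ is the value at $Y(x)$ of the polynomial $\prod_a\Psi_a(\pa_a)U$. For complex $|s|\le K^{1/6}$, \eqref{eq:variance} gives
\[
|\log\Psi_a(s)|\le1+|s|^3\sum_b|u_{ab}|^3\le4.
\]
Since $\Psi_a(0)=1$, the $j$th Taylor coefficient of $\Psi_a$ is at most $(e^4K^{-1/6})^j$ in absolute value. By \eqref{eq:markov} in each variable, the error is at most $(1-e^4kK^{-1/6}/r)^{-m-1}-1$ times the supremum in the statement.
\end{proof}

\section{Randomly placed poles on a sphere}\label{sec:poles}

In Sections \ref{sec:poles}--\ref{sec:proof} the integer $m$ is larger than an absolute constant, and
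\[
\nu=m-2,\qquad \alpha=m^{-1/5},\qquad\beta=m^{-3/20},\qquad\kappa=\alpha/\nu,\qquad\ell=\log^2m .
\]
For $\xi,\omega\in S^{m-1}$ let $\theta(\xi,\omega)=\arccos|\xi\cdot\omega|$. When $\omega$ is uniform, this angle has density $A(\theta)=c_m\sin^\nu\theta$ on $[0,\pi/2]$, where $c_m\sim\sqrt m$. The number of poles will be $P=\lceil1/(\kappa A(\alpha))\rceil$. Thus
\begin{equation}\label{eq:P}
1\le PA(\alpha)\kappa\le2,\qquad P\le e^{m\log m}.
\end{equation}

\subsection{A single pole}

\begin{lemma}\label{lem:h}
There are $\Lambda\sim m^{23/10}$ and a solution $h$ of
\begin{equation}\label{eq:ode}
h''+\nu\cot\theta\,h'+\Lambda h=0\quad\text{on }(0,\pi),\qquad h(\pi-\theta)=h(\theta),
\end{equation}
such that:
\begin{enumerate}
\item[(a)] $P\int_\alpha^{\pi/2}hA=1$;
\item[(b)] $P\int_\alpha^{\pi/2}h^2A\lesssim\Lambda^2\kappa^4$ and $P\int_\alpha^{\pi/2}h'^2A\lesssim\Lambda^2\kappa^2$;
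\item[(c)] $PA|h|\le3\Lambda\kappa$ and $PA|h'|\le\Lambda$ on $(0,\alpha]$;
\item[(d)] $|h|+|h'|\le e^{Cm}$ on $[\alpha/8,\pi-\alpha/8]$.
\end{enumerate}
\end{lemma}

The small parameter of the construction is $\Lambda\kappa^2\sim m^{-1/10}$.

\begin{proof}
For $w=\sqrt{PA}\,h$ the equation becomes
\[
-w''+\frac{\nu(\nu-2)}{4\sin^2\theta}\,w=Ew,\qquad E=\Lambda+\nu^2/4 .
\]
Impose $w(\beta)=0$ and $w'(\pi/2)=0$. By min-max the $j$th eigenvalue satisfies $(2j-1)^2\le E_j\le16j^2+\nu^2/2$; for the upper bound use test functions supported in $[\pi/4,\pi/2]$. Taking $j=\lfloor\nu\cot\beta/20\rfloor$ we obtain
\begin{equation}\label{eq:Lambda}
\nu^2\cot^2\beta\lesssim\Lambda\le\tfrac18\nu^2\cot^2\beta
\end{equation}
and a solution of \eqref{eq:ode} with $h(\beta)=0$ and $h'(\beta)>0$.

The quotient $q=-h/h'$ satisfies $q'=-1+\nu\cot\theta\,q-\Lambda q^2$ and $q(\beta)=0$. Let $\bar q=2\tan\theta/\nu$. By \eqref{eq:Lambda}, $\Lambda\bar q^2\le1/2$ on $(0,\beta]$. Where $q=0$ we have $q'<0$, and where $q=\bar q$ we have $q'\ge1/2>\bar q'$. Moving to the left from $\beta$, we conclude that $0\le q\le\bar q$ and $h'>0$ on $(0,\beta]$. The flux $J=Ah'$ satisfies $J'=-\Lambda Ah$, whence
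\begin{equation}\label{eq:flux}
0\le\frac{J'}J=\Lambda q\le\frac1{2\bar q}=\frac{A'}{4A}\qquad\text{on }(0,\beta].
\end{equation}
Normalize $h$ by $PJ(\alpha)=\Lambda$. Since $J(\pi/2)=0$, this gives (a). Part (c) holds because $J$ is increasing and $\bar q\le3\kappa$ on $(0,\alpha]$.

On $[\alpha,\beta]$, \eqref{eq:flux} and \eqref{eq:P} give
\begin{equation}\label{eq:decay}
PAh'^2=\frac{PJ^2}{A}\le\Lambda^2\kappa\Big(\frac{\sin\alpha}{\sin\theta}\Big)^{\nu/2},
\qquad
PAh^2\lesssim\Lambda^2\kappa^3\Big(\frac{\sin\alpha}{\sin\theta}\Big)^{\nu/2-2}.
\end{equation}
Both powers of $\sin\alpha/\sin\theta$ have integral $O(\kappa)$ over $[\alpha,\beta]$. On $[\beta,\pi/2]$ the energy $\mathcal E=w'^2+Ew^2$ satisfies $\mathcal E'\le\nu^2E^{-1/2}\mathcal E/\sin^2\theta$, so it grows by a factor of at most $e^{Cm}$. By \eqref{eq:decay}, $\mathcal E(\beta)\le e^{-cm\log m}$. Hence $[\beta,\pi/2]$ contributes at most $e^{-cm\log m}$ to the integrals in (b), and (b) follows.

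Finally, $h'^2+\Lambda h^2$ is nonincreasing on $(0,\pi/2]$. At $\alpha/8$ it is at most $e^{Cm}$, by (c), \eqref{eq:P} and $A(\alpha)\le8^\nu A(\alpha/8)$. This proves (d).
\end{proof}

\subsection{The superposition}
Let $\omega_1,\dots,\omega_P$ be independent uniform points of $S^{m-1}$, and put
\begin{equation}\label{eq:g}
g(\xi)=\sum_{i=1}^Ph(\theta(\xi,\omega_i)),\qquad d(\xi)=\min_i\theta(\xi,\omega_i).
\end{equation}
Away from the points $\pm\omega_i$, the function $g$ is smooth and solves $-\Delta g=\Lambda g$. Let $g^*(\xi)$ be the supremum of $|g-1|$ over the geodesic ball $B(\xi,\kappa/m)$.

\begin{lemma}\label{lem:g}
For each fixed $\xi$ we have $\PP(d(\xi)\le\alpha-\ell\kappa)\lesssim e^{-\ell/2}$, and
\begin{align}
\EE\big[|\nabla g(\xi)|\,;\ d(\xi)>\alpha-3\ell\kappa\big]&\lesssim\ell\,m^{-1/20}\sqrt\Lambda,\label{eq:grad}\\
\EE\big[g^*(\xi)\,;\ d(\xi)>\alpha-\ell\kappa\big]&\lesssim\ell\,m^{-1/10}.\label{eq:sup}
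\end{align}
\end{lemma}

\begin{proof}
On $(0,\alpha]$ we have $A'/A\ge1/(2\kappa)$. Hence $P\int_0^{\alpha-\ell\kappa}A\lesssim e^{-\ell/2}$, which is the first claim.

Split \eqref{eq:g} according to whether $\theta(\xi,\omega_i)>\alpha$. By Lemma \ref{lem:h}(a),(b), the sum of the far terms has mean $1$ and standard deviation $O(\Lambda\kappa^2)$. Their gradients are independent and, by symmetry, centred. So the sum of these gradients has expected length $O(\Lambda\kappa)$. By Lemma \ref{lem:h}(c), the terms with $\alpha-3\ell\kappa<\theta\le\alpha$ contribute, in expected absolute value, $O(\ell\Lambda\kappa^2)$ to $g$ and $O(\ell\Lambda\kappa)$ to $\nabla g$. This proves \eqref{eq:grad}, and also
\begin{equation}\label{eq:point}
\EE\big[|g(\xi)-1|\,;\ d(\xi)>\alpha-3\ell\kappa\big]\lesssim\ell\,m^{-1/10}.
\end{equation}

Suppose that $d(\xi)>\alpha-\ell\kappa$. Then $d>\alpha-3\ell\kappa$ on $B=B(\xi,(1+1/m)\kappa)$. The regular radial solution of $-\Delta\phi=\Lambda\phi$ with $\phi(0)=1$ equals $1+O(\Lambda\kappa^2)$ up to radius $\kappa$. So for $\xi'\in B(\xi,\kappa/m)$, the average of $g$ over $B(\xi',\kappa)$ is $(1+O(\Lambda\kappa^2))g(\xi')$. This ball lies in $B$ and has at least $1/e$ of its volume. Therefore
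\[
g^*(\xi)\lesssim\Lambda\kappa^2+\frac1{|B|}\int_B|g-1| ,
\]
and \eqref{eq:sup} follows from \eqref{eq:point}.
\end{proof}

\section{Removing the poles}\label{sec:remove}

Let $k$ be the largest even integer not exceeding $\Lambda/(2m)$, so that $k\sim m^{13/10}$. Let $f$ solve
\begin{equation}\label{eq:f}
f''+\Big(\frac{m-1}r-r\Big)f'=\Big(\frac\Lambda{r^2}-k\Big)f,\qquad f(\sqrt m)=1,\quad f'(\sqrt m)=0 .
\end{equation}
Then $W_\omega(y)=f(|y|)\,h(\theta(y/|y|,\omega))$ satisfies $LW_\omega=-kW_\omega$ on $\RR^m\setminus\RR\omega$. We record that
\begin{equation}\label{eq:fbounds}
f\ge1\quad\text{and}\quad|f'|\lesssim\sqrt k\,f\qquad\text{on }[\sqrt{m/2},\sqrt{2m}].
\end{equation}
Indeed, $\Lambda/r^2-k\ge0$ there, so $f\ge1$ and $f'$ has the sign of $r-\sqrt m$. The quotient $\sigma=f'/f$ satisfies $\sigma'=-\sigma^2+O(\sqrt m)\sigma+O(k)$. Hence $|\sigma|$ cannot increase past $C\sqrt k$ as $r$ moves away from $\sqrt m$.

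We write points of $\RR^{m+1}$ as $(y,z)$, with $y\in\RR^m$, and set
\[
\mathcal R_\omega=\big\{(y,z):\ \big||y|-\sqrt m\big|\le m^{1/10},\ \ \theta(y/|y|,\omega)\ge\alpha/2,\ \ |z|\le m^{1/20}\big\}.
\]

\begin{proposition}\label{prop:remove}
For each $\omega\in S^{m-1}$ there is a polynomial $U_\omega$ on $\RR^{m+1}$, depending continuously on $\omega$, such that $LU_\omega=-kU_\omega$ and
\[
|U_\omega-W_\omega|+|\nabla(U_\omega-W_\omega)|\le e^{-cm^{21/20}}\qquad\text{on }\mathcal R_\omega .
\]
\end{proposition}

\begin{proof}
Put $D=\lceil m^{5/4}\rceil$. Note that $4D\le k$ and $D\alpha\ge m^{21/20}$.

\emph{Step 1: the angular factor.} The solution $h$ is holomorphic for $0<\operatorname{Re}\theta<\pi$. On the rectangle
\[
\alpha/8\le\operatorname{Re}\theta\le\pi-\alpha/8,\qquad|\operatorname{Im}\theta|\le\alpha/8,
\]
we have $|\nu\cot\theta|+\sqrt\Lambda\lesssim m/\alpha$. So Lemma \ref{lem:h}(d) and Gronwall's inequality on vertical segments give $|h|\le e^{Cm}$ there.

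Let $H(s)=h(\arccos s)$, an even function, and let $I=[-\cos\frac\alpha4,\cos\frac\alpha4]$. Consider the filled ellipse $\{\cos\frac\alpha4\cos\zeta:|\operatorname{Im}\zeta|\le\frac\alpha8\}$, whose foci are the ends of $I$. It lies inside $\{\cos\theta:|\operatorname{Im}\theta|\le\frac\alpha8\}$, and on it $|\operatorname{Re}s|\le\cos\frac\alpha4\cosh\frac\alpha8\le\cos\frac\alpha8$. Hence $\arccos$ maps it into the rectangle. By Bernstein's estimate (see \cite{Ri}), the $j$th Chebyshev coefficient of $H$ on $I$ is at most $e^{Cm-j\alpha/8}$. The $j$th Chebyshev polynomial has $C^2$-norm $O(1+j^4)$. Truncating the series gives an even polynomial $H_D$ of degree at most $2D$ with
\begin{equation}\label{eq:HD}
\|H-H_D\|_{C^2(I)}\le e^{-cm^{21/20}},\qquad\|H_D\|_{C^2(I)}\le e^{Cm}.
\end{equation}

\emph{Step 2: the radial factor.} By Gronwall's inequality for \eqref{eq:f}, the function $f(\sqrt R)$ is holomorphic and bounded by $e^{C\sqrt{km}}\le e^D$ on the disc $|R-m|\le m/2$. Let $T$ be the Taylor polynomial of degree $D$ of $f(\sqrt R)(m/R)^D$ at $R=m$. For $|R-m|\le m^{9/10}$, the remainder and its first two derivatives are at most $e^{CD}m^{-D/10}$. Define
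\[
p(y)=\big(|y|^2/m\big)^D\,T(|y|^2)\,H_D\big(y\cdot\omega/|y|\big).
\]
Since $H_D$ is even of degree at most $2D$, this is an even polynomial of degree at most $4D$. Consider the region
\[
\mathcal S=\big\{y:\ \big||y|-\sqrt m\big|\le m^{3/10},\ \ \theta(y/|y|,\omega)\ge\alpha/4\big\}.
\]
There $f$, $f'$ and $f''$ are at most $e^{Cm^{19/20}}$ in absolute value, by \eqref{eq:f} and \eqref{eq:fbounds}. Together with \eqref{eq:HD}, this shows that $p-W_\omega$ and its first two derivatives are at most $e^{-cm^{21/20}}$ on $\mathcal S$. In particular,
\begin{equation}\label{eq:defect}
|(L+k)p|\le e^{-cm^{21/20}}\qquad\text{on }\mathcal S.
\end{equation}

\emph{Step 3: a sideways heat equation.} Let $\mathcal D=\Delta_y+2\pa_t$. As $p$ and $k$ are even and $\deg p\le k$, the function $F_0(y,t)=t^{k/2}p(y/\sqrt t)$ is a polynomial. The finite sum
\begin{equation}\label{eq:CK}
F(y,z,t)=\sum_{j\ge0}\frac{(-z^2)^j}{(2j)!}\,\mathcal D^jF_0(y,t)
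\end{equation}
solves $(\Delta_y+\pa_z^2+2\pa_t)F=0$. It is homogeneous of degree $k$ if $t$ is given weight two. By Euler's identity, $U_\omega=F(\cdot,\cdot,1)$ satisfies $LU_\omega=-kU_\omega$ exactly. The term $j=0$ gives $p$. The other terms involve only derivatives of
\[
\chi(y,t)=\mathcal DF_0(y,t)=t^{k/2-1}\big((L+k)p\big)(y/\sqrt t),
\]
a polynomial of degree at most $4D$ in $y$ and at most $k$ in $t$.

Let $(y,z)$ be within distance $1$ of $\mathcal R_\omega$, and put $\rho=m^{3/10}/100$ and $\tau=m^{-3/10}$. If $|y'-y|\le\rho$ and $|t-1|\le\tau$, then $y'/\sqrt t\in\mathcal S$ and $t^{k/2-1}\le e^{Cm}$. By \eqref{eq:defect}, $|\chi(y',t)|\le e^{-cm^{21/20}}$ for all such $(y',t)$.

With $(x)_a=x(x+1)\cdots(x+a-1)$ and $\mathbf e$ uniform on $S^{m-1}$, we have
\[
\Delta_y^a=\frac{(m/2)_a}{(1/2)_a}\ \EE\,\pa_{\mathbf e}^{2a},\qquad\frac{(m/2)_a}{(1/2)_a}\le2^{m/2}4^a .
\]
The inequality follows from $\sum_a2^{-a}(m/2)_a/a!=2^{m/2}$ and $a!\le2^a(1/2)_a$. Expand $\mathcal D^j$ binomially and apply \eqref{eq:markov} along $\mathbf e$ and in $t$. This gives
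\[
|\mathcal D^j\chi(y,1)|\le2^{m/2}\Big(4\Big(\frac{4D}\rho\Big)^2+\frac{2k}\tau\Big)^je^{-cm^{21/20}}
\le2^{m/2}\big(Cm^{19/20}\big)^{2j}e^{-cm^{21/20}} .
\]
Summing in \eqref{eq:CK} and using $|z|\le2m^{1/20}$, we get
\[
|U_\omega(y,z)-p(y)|\le z^2\,2^{m/2}\,e^{C|z|m^{19/20}}e^{-cm^{21/20}}\le e^{Cm-cm^{21/20}} .
\]
Since $U_\omega-p$ has degree at most $k$, \eqref{eq:markov} bounds its gradient on $\mathcal R_\omega$ by $k$ times the same quantity. Together with Step 2, this proves the proposition.
\end{proof}

\section{Small nodal sets: proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $K=m^{300}$, $n=(m+1)K$ and $\delta=m^{-4}$. Take $200$ independent families of $P$ poles. For the $i$th family, let $g_i,d_i,g_i^*$ be as in Section \ref{sec:poles}, and let $U_i$ be the sum of the polynomials $U_\omega$ over its poles. With independent coefficients $\gamma_i$, uniform in $[1,2]$, put
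\[
\varphi=\sum_{i=1}^{200}\gamma_i\widetilde U_i,\qquad\text{so that}\quad-\Delta\varphi=k\varphi\ \text{ on }\TT^n.
\]
The purpose of using several families is that, with overwhelming probability, one of them is positive on a given short segment. We can then average over its coefficient.

Let $x,v,Z$ be as in Lemma \ref{lem:crofton}, with $x,v$ independent of $\varphi$, and set $Z=0$ if $\varphi\equiv0$. Along $x+sv$, each of $\widetilde U_i$ and $U_i\circ Y$ is a trigonometric polynomial in $s$ of degree at most $k$. In particular, $Z\le2k$ almost surely.

\subsection{The good event}
Write $Y(x)=(y,z)$ and $\xi=y/|y|$. We have
\[
Y(x+sv)=Y(x)\cos s+Y'\sin s,\qquad Y'_a=-\sqrt{2/K}\,\sum_bv_{ab}\sin x_{ab}.
\]
Let $\mathcal G$ be the event that the following hold:
\begin{enumerate}
\item[(i)] $\big||y|-\sqrt m\big|\le\frac12m^{1/10}$, $|z|\le\frac12m^{1/20}$, and $|Y'_a|\le m^{1/20}$ for all $a$;
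\item[(ii)] $|\sum_b\cos2x_{ab}|\le K^{2/3}$ and $|\sum_bv_{ab}\sin2x_{ab}|\le K^{2/3}$ for all $a$;
\item[(iii)] $d_i(\xi)>\alpha-\ell\kappa$ and $g_i^*(\xi)\le m^{10}$ for all $i$;
\item[(iv)] $g_j^*(\xi)\le1/2$ for at least one $j$.
\end{enumerate}
This event does not involve the coefficients $\gamma_i$. The variables $Y_a(x)$ are independent and centred, with variance one, and they are uniformly sub-Gaussian by Hoeffding's inequality. So Hoeffding's and Bernstein's inequalities show that (i) and (ii) fail with probability at most $e^{-m^c}$. Now condition on $x$ and use Lemma \ref{lem:g}. Then (iii) fails with probability $O(m^{-10})$, and (iv) fails with probability at most $(C\ell m^{-1/10})^{200}$. Hence
\begin{equation}\label{eq:bad}
\PP(\mathcal G^c)\lesssim m^{-10}.
\end{equation}

Assume that $\mathcal G$ holds, and let $\mathcal B\subset\RR^{m+1}$ be the ball of radius $m^{-2}$ about $Y(x)$. For $(y',z')\in\mathcal B$, the direction $y'/|y'|$ lies in $B(\xi,\kappa/m)$. Thus $\mathcal B\subset\mathcal R_\omega$ for every pole $\omega$. Put $G_i(y',z')=U_i(y',z')/f(|y'|)$. By Proposition \ref{prop:remove}, \eqref{eq:P} and \eqref{eq:fbounds},
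\begin{equation}\label{eq:Gi}
G_i(y',z')=g_i(y'/|y'|)+O(e^{-m})\qquad\text{in }C^1(\mathcal B).
\end{equation}
By \eqref{eq:fbounds}, on $\mathcal B$ the function $f$ stays between $0.9f_0$ and $1.1f_0$, where $f_0=f(|y|)$. So $|U_i|\lesssim m^{10}f_0$ on $\mathcal B$.

For $0\le s\le\delta$ we have $|Y(x+sv)-Y(x)|\le m^{-3}$ by (i), and \eqref{eq:variance} holds at $x+sv$ by (ii). The cube of half-side $r=m^{-3}$ about $Y(x+sv)$ lies in $\mathcal B$. Lemma \ref{lem:transfer} therefore gives
\begin{equation}\label{eq:close}
|\widetilde U_i(x+sv)-U_i(Y(x+sv))|\le m^{-34}f_0\qquad(0\le s\le\delta).
\end{equation}
Consequently, whenever $g_j^*(\xi)\le1/2$,
\begin{equation}\label{eq:pivot}
G_j\circ Y\ge\tfrac13,\qquad U_j\circ Y\ge\tfrac13f_0,\qquad\widetilde U_j\ge\tfrac13f_0\qquad\text{on the segment}.
\end{equation}

\subsection{Counting zeros}
On $\mathcal G$, let $j$ be the first index satisfying (iv), and fix $\gamma_i$ for $i\ne j$. Along the segment consider the following functions of $s$:
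\[
\widetilde\Phi=\frac{\sum_{i\ne j}\gamma_i\widetilde U_i}{\widetilde U_j},\qquad
\Phi=\frac{\sum_{i\ne j}\gamma_iU_i\circ Y}{U_j\circ Y}=\frac{\sum_{i\ne j}\gamma_iG_i\circ Y}{G_j\circ Y}.
\]
By \eqref{eq:close} and \eqref{eq:pivot}, $|\widetilde\Phi-\Phi|\lesssim m^{-24}$. This difference is a quotient of trigonometric polynomials of degree at most $2k$. Unless it is constant, it takes each value at most $4k$ times. Its total variation on $[0,\delta]$ is therefore $O(m^{-22})$.

The zeros of $\varphi$ on the segment are the solutions of $\widetilde\Phi=-\gamma_j$. By the one-dimensional area formula,
\[
\int_1^2Z\,d\gamma_j\le\int_{\{|\widetilde\Phi|\le2\}}|\widetilde\Phi'|\,ds\le\int_{\{|\Phi|\le3\}}|\Phi'|\,ds+O(m^{-22}).
\]
Let $\xi(s)$ be the direction of the $y$-part of $Y(x+sv)$. The quotient rule, \eqref{eq:pivot} and \eqref{eq:Gi} now give
\begin{equation}\label{eq:count}
\int_1^2Z\,d\gamma_j\lesssim\sum_{i=1}^{200}\int_0^\delta\Big|\frac d{ds}\,g_i(\xi(s))\Big|\,ds+m^{-22}.
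\end{equation}

On $\mathcal G$, for each $s\in[0,\delta]$, the $y$-part of $Y(x+sv)$ has length at least $\sqrt m/2$, and $d_i(\xi(s))>\alpha-3\ell\kappa$. When taking expectations in \eqref{eq:count} we keep only these two conditions. For fixed $s$, the point $x+sv$ is independent of $v$ and of the poles. Averaging first over $v$, with this point fixed, bounds the derivative in \eqref{eq:count} by $Cm^{-1/2}|\nabla g_i(\xi(s))|$, since $Y$ is $\sqrt2$-Lipschitz. Averaging next over the poles, by \eqref{eq:grad}, we obtain
\[
\EE[Z;\mathcal G]\lesssim\delta\,\ell\,m^{-1/20}\sqrt{\Lambda/m}+m^{-22}.
\]
On the other hand, $\EE[Z;\mathcal G^c]\lesssim km^{-10}$ by \eqref{eq:bad}. As $\Lambda/m\sim k$, Lemma \ref{lem:crofton} yields
\begin{equation}\label{eq:area}
\EE\big[\HH^{n-1}(N_\varphi)\,;\ \varphi\not\equiv0\big]\lesssim\ell\,m^{-1/20}\sqrt k\,|\TT^n| .
\end{equation}

\subsection{Conclusion}
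If $\mathcal G$ holds and $g_i^*(\xi)\le1/2$ for all $i$, then $\varphi(x)>0$ by \eqref{eq:pivot}. So \eqref{eq:sup} and \eqref{eq:bad} give
\[
\EE\,|\{\varphi\le0\}|\lesssim\ell\,m^{-1/10}|\TT^n| .
\]
By this, \eqref{eq:area} and Markov's inequality, some realization satisfies
\[
|\{\varphi\le0\}|\le m^{-1/25}|\TT^n|,\qquad\HH^{n-1}(N_\varphi)\le m^{-1/25}\sqrt k\,|\TT^n| .
\]
In particular it is not identically zero.

Given an arbitrary large $n$, take the largest $m$ with $(m+1)m^{300}\le n$, and let $\varphi$ be constant in the remaining variables. Then $n\le(m+2)^{301}$, so $m^{-1/25}\le n^{-1/10000}$. For $j=1,2,\dots$ the function $\varphi(jx)$ has eigenvalue $j^2k$. Its nodal volume is $j$ times that of $\varphi$, and it is nonpositive on a set of the same volume as $\{\varphi\le0\}$. This proves Theorem \ref{thm:main}. \qed

\section{Sub-level sets: proof of Theorem \ref{thm:sub}}\label{sec:sub}

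We integrate the divergence of a weighted gradient field, as in \cite{Do,SZ}. The weight is deliberately inhomogeneous: it is quadratic in $\nabla\varphi_\lambda$ but linear in $\varphi_\lambda$.

Rescale the metric so that $\lambda=1$, write $\varphi=\varphi_\lambda$, and integrate with respect to normalized volume. Let $\mu$ be the measure of $\{|\varphi|<\varepsilon\}$. For $\delta>0$ set
\[
B=32\,\Gamma,\qquad p=|\nabla\varphi|,\qquad w=\frac1{p^2+B|\varphi|+\delta},\qquad\eta=\Big(1-\frac{4|\nabla^2\varphi|}B\Big)_+,
\]
and let $\psi=\max(-1,\min(1,\varphi/\varepsilon))$. The vector field $\psi\eta^2w\nabla\varphi$ is Lipschitz, so its divergence has integral zero. That is,
\[
\frac1\varepsilon\int_{\{|\varphi|<\varepsilon\}}\eta^2wp^2
=\int|\psi|\eta^2\big(w|\varphi|+Bw^2p^2\big)
+2\int\psi\eta^2w^2\,\nabla^2\varphi(\nabla\varphi,\nabla\varphi)
-2\int\psi\eta w\,\nabla\eta\cdot\nabla\varphi .
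\]
The left side is at most $\mu/\varepsilon$. On the right, $|\nabla^2\varphi|\le B/4$ wherever $\eta\ne0$, and
\[
2\eta wp|\nabla\eta|\le\tfrac B4\eta^2w^2p^2+\tfrac4B|\nabla\eta|^2 .
\]
After discarding a nonnegative integral over $\{|\varphi|<\varepsilon\}$, we are left with
\[
\frac{B\mu}\varepsilon\ge\int_{\{|\varphi|\ge\varepsilon\}}\eta^2\Big(Bw|\varphi|+\frac{B^2}4w^2p^2\Big)-4\int|\nabla\eta|^2 .
\]
Let $\delta\to0$. Then $Bw|\varphi|=1-wp^2$, and the expression in brackets becomes
\[
1+p^2\Big(\frac{B^2w^2}4-w\Big)\ge1-\frac{p^2}{B^2}.
\]
Now $\int p^2=1$, $\eta^2\ge1-8|\nabla^2\varphi|/B$, and $|\nabla\eta|\le4|\nabla^3\varphi|/B$. Hence
\[
\frac{B\mu}\varepsilon\ge1-\mu-\frac{8\Gamma}B-\frac1{B^2}-\frac{64\Gamma^2}{B^2}\ge\frac23-\mu .
\]
It follows that $\mu\ge2\varepsilon/(99\,\Gamma)$, which implies \eqref{eq:sub}.

It remains to justify the values of $\Gamma$. The operator $(\nabla^*)^j\nabla^j$ equals $(-\Delta)^j$ on a flat manifold, and in general differs from it by an operator of order less than $2j$. By elliptic regularity, on a fixed manifold $\|\nabla^j\varphi_\lambda\|^2/\lambda^j\to1$ as $\lambda\to\infty$. \qed

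\end{document}
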